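\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}

\title[Topological obstructions to rationality]
{On topological obstructions to rationality\\ of conic bundles and\\
del Pezzo fibrations of degree $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth projective rationally connected threefold birational
to a conic bundle, for instance a del Pezzo fibration of degree $4$ over
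$\PP^1$, has a smooth projective model diffeomorphic to a rational threefold
if and only if its third cohomology is torsion free. The diffeomorphism can be
chosen to preserve the Chern classes. As an application we find a rational
threefold that is diffeomorphic to all members of an unbounded sequence of
pairwise nonbirational, nonrational, rationally connected threefolds.
\end{abstract}

\maketitle

\section{Introduction}

For many rationally connected threefolds rationality can be read off from the
topology of a Mori fiber space model. The following result is typical.

\begin{theorem*}[Alexeev, see~\cite{Alexeev}]
A standard del Pezzo fibration of degree~$4$ over $\PP^1$ with topological Euler
characteristic $\chi\neq -4$ is rational exactly when $\chi\in\{0,-8\}$.
\end{theorem*}

The case $\chi=-4$ was studied by Shramov~\cite{Shramov}; we return to it in
subsection~\ref{small}. For standard conic bundles a rationality criterion was
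conjectured by Shokurov and Iskovskikh (see~\cite{Iskovskikh},
\cite{Prokhorov}) and has recently been proved by Cavenaghi, Katzarkov,
Pomerleano and Zhang~\cite{CKPZ}. Its main condition is a condition on the class
of the discriminant curve in the Picard lattice of the base.

One may ask whether such criteria come from birational invariants that depend
only on the underlying smooth manifold. One invariant of this kind is known:
the torsion subgroup of $H^3(X,\ZZ)$, introduced by Artin and
Mumford~\cite{AM}. Our main result says that for these threefolds no other
such invariant obstructs rationality.

\begin{theorem}\label{theorem:main}
Let $X$ be a smooth projective rationally connected threefold birational to a
conic bundle. The following conditions are equivalent.
\begin{enumerate}
\item\label{main1} The group $H^3(X,\ZZ)$ is torsion free.
\item\label{main2} Some smooth projective threefold birational to $X$ is
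homotopy equivalent to a smooth projective rational threefold.
\item\label{main3} Some smooth projective threefold birational to $X$ admits a
diffeomorphism onto a smooth projective rational threefold that preserves the
orientation and all Chern classes.
\end{enumerate}
\end{theorem}

This applies to cubic threefolds, to resolutions of all del Pezzo fibrations of
degree~$4$ over $\PP^1$, and to conic bundles with arbitrarily large
discriminant, which are birationally rigid. The same method shows that a single
manifold can carry a large supply of nonrational structures.

\begin{theorem}\label{theorem:unbounded}
There exist a smooth projective rational threefold $R$ with $b_2(R)=13$ and
$b_3(R)=0$, and smooth projective rationally connected threefolds $X_m$,
$m=6,8,10,\ldots$, with the following properties.
\begin{enumerate}
\item\label{unb1} Each $X_m$ admits a diffeomorphism onto $R$ that preserves the
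orientation, the Chern classes and the integral Hodge structure.
\item\label{unb2} The $X_m$ are nonrational and pairwise nonbirational.
\item\label{unb3} A smooth projective family over a base of finite type has
only finitely many of the $X_m$ among its fibers.
\end{enumerate}
\end{theorem}

It is well known that a nonrational threefold may be diffeomorphic to a
rational one. Examples are obtained by applying the classification of
$6$-manifolds to $\PP^1$-bundles over homeomorphic surfaces, see~\cite{OV},
\cite{Ruan}, \cite{Kotschick}, and we borrow this use of the classification.
Those examples are nonrational because the base is, so they are not rationally
connected. For us the base is always rational. What has to be hidden is the
class of the discriminant curve, which can be recovered from the Chern classes
and the cup product. We show that after suitable birational transformations
this class, taken up to isometries fixing the canonical class, remembers only
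the genus of the curve. Nonrational conic bundles with trivial third cohomology
go back to Sarkisov~\cite{Sarkisov82}.

Two natural questions are not answered here. Our method does not reach
threefolds without a conic bundle structure, such as smooth quartics. It also
does not decide whether rationality is invariant under smooth projective
deformations of threefolds.

\section{Definitions, notation and the statement of the comparison theorem}
\label{setup}

We work over $\mathbb{C}$. We say that two smooth projective threefolds are
\emph{Chern diffeomorphic} if there is an orientation preserving diffeomorphism
between them that identifies their integral Chern classes.

\begin{definition}[see~\cite{Sarkisov82}, \cite{Prokhorov}]
A standard conic bundle is a flat morphism $\pi\colon X\to S$ from a smooth
projective threefold onto a smooth projective surface whose fibers are plane
conics and for which $\rho(X)=\rho(S)+1$.
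\end{definition}

The surface $S$ will always be rational, and we write $K=K_S$. The
discriminant curve $\Delta\subset S$ is reduced and has at most nodes. The
fiber over a smooth point of $\Delta$ is a pair of distinct lines, and the
fiber over a node is a double line. The \emph{type} of $\pi$ is the quadruple
$(b,d,a,v)$, where
$$
b=\Delta\cdot(K+\Delta),\qquad d=\Delta^2,\qquad a=(K+\Delta)^2,\qquad
v=(-K_X)^3.
$$
Thus $b=2p_a(\Delta)-2$. The number $v$ is even, since
$\chi(\OO_X(-K_X))=v/2+3$. We say that $\pi$ is \emph{negative} if
$\rho(S)\geqslant 6$ and the classes $K$ and $\Delta$ form a basis of a
primitive negative definite sublattice of $\Pic S$.

\begin{theorem}\label{theorem:comparison}
Let $X_1\to S_1$ and $X_2\to S_2$ be standard conic bundles over rational
surfaces with nonempty connected discriminant curves $\Delta_1$ and~$\Delta_2$.
\begin{enumerate}
\item\label{comp1} If both are negative and have the same type, then $X_1$ and
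$X_2$ are Chern diffeomorphic.
\item\label{comp2} If $p_a(\Delta_1)=p_a(\Delta_2)$, then $X_1$ and $X_2$ are
birational to standard conic bundles that are Chern diffeomorphic to each other.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{theorem:comparison} in section~\ref{proof}, and deduce
Theorems~\ref{theorem:main} and~\ref{theorem:unbounded} from it in
section~\ref{applications}.

\section{Preliminaries}

We use the following facts about conic bundles over rational surfaces. All of
them are also discussed in the survey~\cite{Prokhorov}.

\begin{itemize}
\item[(F1)] Every conic bundle is birational to a standard
one~\cite{Sarkisov82}.
\item[(F2)] Every smooth irreducible curve of positive genus on a smooth
projective rational surface is the discriminant curve of a standard conic
bundle~\cite{AM}, \cite{Sarkisov82}.
\item[(F3)] If the discriminant curve of a standard conic bundle $X$ has
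$c\geqslant 1$ connected components, then the torsion subgroup of $H^3(X,\ZZ)$
is $(\ZZ/2)^{c-1}$, see~\cite{AM}, \cite{Zagorskii}.
\item[(F4)] If $S$ has a base point free pencil of rational curves $L$ with
$L\cdot\Delta\leqslant 3$, then $X$ is rational~\cite{Iskovskikh}.
\item[(F5)] If $X\to S$ is standard and $|4K+\Delta|\neq\varnothing$, then
every birational map from $X$ to a conic bundle takes general fibers to fibers.
In particular, $X$ is nonrational~\cite{Sarkisov80}.
\end{itemize}

Recall also that if $Y\to X$ is the blow-up of a smooth rational curve $Z$ in a
smooth projective threefold, then
\begin{equation}\label{blowup}
(-K_Y)^3=(-K_X)^3+2K_X\cdot Z-2.
\end{equation}

Our other tools are two classification theorems.

\begin{theorem}[\cite{Wall}, \cite{Jupp}, \cite{Zhubr}]\label{theorem:Wall}
Let $M_1$ and $M_2$ be closed simply connected oriented smooth $6$-manifolds
with torsion free homology and $b_3(M_1)=b_3(M_2)$. Every isomorphism
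$H^2(M_1,\ZZ)\to H^2(M_2,\ZZ)$ that preserves the triple cup product, the class
$w_2$ and the linear form $p_1$ is induced by an orientation preserving
diffeomorphism.
\end{theorem}

\begin{theorem}[{\cite[Corollary~1.9.4, Theorem~1.14.2]{Nikulin}}]
\label{theorem:Nikulin}
Let $T_1$ and $T_2$ be even indefinite lattices of the same signature and of
rank $r$. Assume that the groups $T_i^*/T_i$ can be generated by $r-2$ elements.
Then every isomorphism between the discriminant quadratic forms of $T_1$ and
$T_2$ is induced by an isometry $T_1\to T_2$.
\end{theorem}

\begin{lemma}\label{lemma:lattice}
For $i=1,2$, let $\Lambda_i$ be a unimodular lattice of signature $(1,n)$ with
$n\geqslant 5$. Let $M_i\subset\Lambda_i$ be a primitive negative definite
sublattice of rank $2$ that contains a characteristic vector $K_i$ of
$\Lambda_i$. Then every isometry $\varphi\colon M_1\to M_2$ with
$\varphi(K_1)=K_2$ extends to an isometry $\Lambda_1\to\Lambda_2$.
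\end{lemma}

\begin{proof}
The lattice $T_i=M_i^{\perp}$ has signature $(1,n-2)$, and it is even because
it is orthogonal to a characteristic vector. Since $\Lambda_i$ is unimodular and
$M_i$ is primitive, there is an isomorphism
$\gamma_i\colon M_i^*/M_i\to T_i^*/T_i$ such that
$$
\Lambda_i=\{x+y\mid x\in M_i^*,\ y\in T_i^*,\ \gamma_i(\bar x)=\bar y\}.
$$
For $x+y\in\Lambda_i$ we have $(x+y)^2\equiv K_i\cdot(x+y)$ modulo $2$, that is,
$$
y^2\equiv K_i\cdot x-x^2\pmod{2\ZZ}.
$$
The right hand side is preserved by $\varphi$. Hence
$\gamma_2\bar\varphi\gamma_1^{-1}$ is an isomorphism between the discriminant
quadratic forms of $T_1$ and $T_2$. The groups $T_i^*/T_i$ are generated by two
elements, and the rank of $T_i$ is at least $4$. By
Theorem~\ref{theorem:Nikulin} this isomorphism is induced by an isometry
$\psi\colon T_1\to T_2$. Then $\varphi\oplus\psi$ maps $\Lambda_1$ onto
$\Lambda_2$.
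\end{proof}

\begin{lemma}\label{lemma:invariants}
Let $\pi\colon X\to S$ be a standard conic bundle of type $(b,d,a,v)$ over a
rational surface, with $\Delta$ nonempty and connected. Then $X$ is simply
connected, its homology is torsion free, $b_3(X)=b$, and
$$
H^2(X,\ZZ)=\pi^*\Pic S\oplus\ZZ c_1,
$$
where $c_i=c_i(X)$. For $x,y,z\in\Pic S$, omitting $\pi^*$, one has
\begin{equation}\label{table}
\begin{gathered}
xyz=0,\quad c_1xy=2\,x\cdot y,\quad c_1^2x=-(4K+\Delta)\cdot x,\quad c_1^3=v,\\
c_2x=(\Delta-2K)\cdot x,\qquad c_1c_2=24.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The threefold $X$ is rationally connected. So it is simply connected,
$H^2(X,\ZZ)=\Pic X$, and $c_1c_2=24\chi(\OO_X)=24$. Its homology is torsion free
by (F3), Poincar\'e duality and universal coefficients.

As $\rho(X/S)=1$, the preimage of a prime divisor on $S$ is a prime divisor.
Hence $\Pic X/\pi^*\Pic S$ is the Picard group of the generic fiber. The Brauer
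class of this conic is ramified along $\Delta$, so the conic has no rational
point, and its Picard group is generated by the canonical class.

The description of the fibers gives
$$
\chi(X)=2\chi(S)+\chi(\Delta\setminus\Sing\Delta)=2\chi(S)-b.
$$
On the other hand, $\chi(X)=2+2(\rho(S)+1)-b_3(X)=2\chi(S)-b_3(X)$. Thus
$b_3(X)=b$.

Only the formulas for $c_1^2x$ and $c_2x$ remain to be proved. By linearity we
may take for $x$ the class of a general very ample curve $A$. The surface
$F=\pi^{-1}(A)$ is a ruled surface over $A$ blown up at $\Delta\cdot A$ points.
So $c_1(F)^2=4\chi(A)-\Delta\cdot A$ and $c_2(F)=2\chi(A)+\Delta\cdot A$, where
$\chi(A)=-A\cdot(K+A)$. The normal bundle of $F$ is numerically a sum of $A^2$
fibers. Therefore
\begin{align*}
c_1^2x&=c_1(F)^2+4A^2=-(4K+\Delta)\cdot A,\\
c_2x&=c_2(F)+2A^2=(\Delta-2K)\cdot A.\qedhere
\end{align*}
\end{proof}

The next lemma lets us lower $d$, $a$ and $v$ almost independently.

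\begin{lemma}\label{lemma:moves}
Let $X\to S$ be a standard conic bundle of type $(b,d,a,v)$, and let
$\sigma\colon S'\to S$ be the blow-up of a point $p\notin\Sing\Delta$. There
are standard conic bundles over $S'$, birational to $X$ over $S$, whose
discriminant curve is the strict transform $\Delta'$ of $\Delta$ and whose
types are as follows:
$$
\begin{array}{lll}
(A)&(b,\ d-1,\ a,\ v-4)&\text{if }p\in\Delta;\\
(B_0)&(b,\ d,\ a-1,\ v-6)&\text{if }p\notin\Delta;\\
(B_k)&(b,\ d,\ a-1,\ v-8k)&\text{if }p\notin\Delta,\text{ for every }
k\geqslant 1.
\end{array}
$$
\end{lemma}

\begin{proof}
Let $e$ be the exceptional curve. If $p\in\Delta$, then
$\Delta'=\sigma^*\Delta-e$ and $K_{S'}+\Delta'=\sigma^*(K+\Delta)$. Otherwise
$\Delta'=\sigma^*\Delta$ and $K_{S'}+\Delta'=\sigma^*(K+\Delta)+e$. This gives
the first three entries.

Transformation $(A)$ is that of~\cite[Proposition~2.4]{Sarkisov82}: one blows up
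a component of the fiber over $p$ and flops the strict transform of the other
component. By~\eqref{blowup} the blow-up lowers $v$ by $4$, and the flop does
not change it.

Transformation $(B_0)$ is the base change $X'=X\times_SS'$, that is, the blow-up
of the smooth fiber over $p$. By~\eqref{blowup} it lowers $v$ by $6$.

To obtain $(B_k)$ we perform an elementary transformation of $X'$ over~$e$.
Let $F=e\times\PP^1\subset X'$ be the preimage of $e$, and let $Z\subset F$ be
the graph of a morphism $e\to\PP^1$ of degree $k-1$. Its normal bundle is an
extension
$$
0\to\OO(2k-2)\to N_{Z/X'}\to\OO(-1)\to 0,
$$
so $-K_{X'}\cdot Z=2k-1$. Let $Y\to X'$ be the blow-up of $Z$, with exceptional
divisor $E$, and let $\tilde F$ be the strict transform of $F$. Then
$(-K_Y)^3=v-6-4k$. The relative cone of curves of $Y$ over $S'$ has two rays,
spanned by the fibers of $E\to e$ and of $\tilde F\to e$. Both $K_Y$ and
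$\tilde F$ have degree $-1$ on the latter fibers. The contraction of their ray
therefore blows $\tilde F$ down to a smooth rational curve $Z''$ in a smooth
projective threefold $X''$. The morphism $X''\to S'$ is a standard conic bundle,
smooth over $e$ and unchanged elsewhere.

The preimage of $e$ in $X''$ is isomorphic to $E$, and $Z''$ corresponds to the
section $E\cap\tilde F$. This section is given by the subbundle $\OO(2k-2)$, so
its self-intersection in $E$ is $1-2k$. As $e^2=-1$, we get
$\deg N_{Z''/X''}=-2k$, whence $K_{X''}\cdot Z''=2k-2$. Now~\eqref{blowup}
gives
$$
(-K_{X''})^3=(v-6-4k)-2(2k-2)+2=v-8k.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{theorem:comparison}}\label{proof}

Put $K_i=K_{S_i}$, and let $M_i\subset\Pic S_i$ be the subgroup generated by
$K_i$ and~$\Delta_i$.

\subsection{Case of negative conic bundles of the same type}

Let $(b,d,a,v)$ be the common type. The Gram matrix of $M_i$ in the basis
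$\Delta_i$, $K_i+\Delta_i$ is
\begin{equation}\label{gram}
\begin{pmatrix}d&b\\ b&a\end{pmatrix}.
\end{equation}
In particular $K_1^2=K_2^2$, so the unimodular lattices $\Pic S_i$ have the same
signature $(1,9-K_i^2)$. The vector $K_i$ is characteristic. By
Lemma~\ref{lemma:lattice} there is an isometry $\Pic S_1\to\Pic S_2$ taking
$K_1$ to $K_2$ and $\Delta_1$ to $\Delta_2$.

Using Lemma~\ref{lemma:invariants}, extend it to an isomorphism
$H^2(X_1,\ZZ)\to H^2(X_2,\ZZ)$ that takes $c_1(X_1)$ to $c_1(X_2)$.
By~\eqref{table} this isomorphism preserves the triple cup product and the
linear form $c_2$. Hence it preserves $p_1=c_1^2-2c_2$ and $w_2=c_1\bmod 2$.
Moreover, $b_3(X_1)=b=b_3(X_2)$. By Theorem~\ref{theorem:Wall} it is induced by
an orientation preserving diffeomorphism.

This diffeomorphism preserves $c_1$ by construction. It preserves $c_2$, because
$H^4(X_i,\ZZ)$ is torsion free and hence dual to $H^2(X_i,\ZZ)$. It preserves
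$c_3$, which is the Euler class. This proves assertion~\eqref{comp1}.

\subsection{Case of discriminant curves of the same genus}

Now the types are $(b,d_i,a_i,v_i)$, with the same $b\geqslant 0$. Choose an
integer $N$ such that
$$
N>b,\qquad N+d_i\geqslant 1,\qquad N+a_i\geqslant 4\qquad (i=1,2).
$$
Apply to $X_i$ first $N+d_i$ transformations $(A)$, and then $N+a_i$
transformations $(B_k)$, where the indices $k\geqslant 0$ are still to be
chosen. We get a standard conic bundle $X_i'\to S_i'$ of type
$(b,-N,-N,v_i')$ whose discriminant curve $\Delta_i'$ is isomorphic to
$\Delta_i$.

This conic bundle is negative. Indeed, we blew up at least five points, so
$\rho(S_i')\geqslant 6$. The matrix~\eqref{gram} is negative definite since
$N>b$. Let $e$ and $f$ be the total transforms on $S_i'$ of the exceptional
curves of one of the transformations $(A)$ and one of the transformations
$(B_k)$, respectively. The homomorphism
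$$
\Pic S_i'\to\ZZ^2,\qquad
x\mapsto\big(x\cdot\Delta_i',\ x\cdot(K_{S_i'}+\Delta_i')\big)
$$
takes $e$ to $(1,0)$ and $f$ to $(0,-1)$. It is therefore surjective, and so
the sublattice generated by $K_{S_i'}$ and $\Delta_i'$ is primitive.

It remains to arrange that $v_1'=v_2'$. Let $w_i$ be the value of $v_i'$ when
all indices $k$ are zero; it is even. Replacing one $(B_0)$ by $(B_k)$ with
$k\geqslant 1$ lowers $v_i'$ by $8k-6$. Every positive even number has the form
$2r+8s$ with $1\leqslant r\leqslant 4$ and $s\geqslant 0$, and we can lower
$v_i'$ by this amount by using $(B_{s+1})$ once and $(B_1)$ another $r-1$ times.
Since at least four transformations are available, $v_i'$ can be made any even
number not exceeding $w_i$. Take $v_1'=v_2'=\min(w_1,w_2)$. Then
assertion~\eqref{comp2} follows from assertion~\eqref{comp1}.\qed

\section{Applications to the rationality problem}\label{applications}

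\subsection{Proof of Theorem~\ref{theorem:main}}

Clearly \eqref{main3} implies \eqref{main2}. Also \eqref{main2} implies
\eqref{main1}, since the torsion of $H^3$ is a birational invariant~\cite{AM}.

Assume~\eqref{main1}. By (F1) we may suppose that $X\to S$ is a standard conic
bundle. The surface $S$ is rationally connected, hence rational. If
$\Delta=\varnothing$, then $X$ is rational, because the Brauer group of $S$ is
trivial, and there is nothing to prove. Otherwise $\Delta$ is connected by (F3).
Its arithmetic genus $g$ is positive, since $2g-2=b_3(X)$.

A smooth curve of bidegree $(2,g+1)$ on $\PP^1\times\PP^1$ has genus $g$.
By~(F2) it is the discriminant curve of a standard conic bundle, which is
rational by~(F4). Apply Theorem~\ref{theorem:comparison}\eqref{comp2} to $X$
and this conic bundle.\qed

\begin{corollary}\label{corollary:invariants}
Let $I$ be a birational invariant of smooth projective threefolds that depends
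only on the underlying oriented smooth manifold and its Chern classes. Let $X$
be a smooth projective threefold with $H^3(X,\ZZ)$ torsion free. Assume that $X$
is birational to a conic bundle over a rational surface, or to a possibly
singular del Pezzo fibration of degree $4$ over $\PP^1$. Then $I(X)=I(\PP^3)$.
\end{corollary}

\begin{proof}
Rational points of a del Pezzo surface of degree $4$ over $\mathbb{C}(t)$ are
Zariski dense. Blowing up a general one gives a cubic surface with a line, and
hence a conic bundle over $\PP^1_{\mathbb{C}(t)}$. So Theorem~\ref{theorem:main}
applies in both cases.
\end{proof}

\begin{remark}
A standard conic bundle over $\PP^2$ with a very general discriminant curve of
degree at least $6$ is not stably rational~\cite{HKT}. By (F3) and
Corollary~\ref{corollary:invariants}, no invariant $I$ as above detects this.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem:unbounded}}

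The transformations of Lemma~\ref{lemma:moves} only lower $v$, so to treat
infinitely many conic bundles at once we need to control this number. We
therefore use an explicit construction instead of (F2).

\begin{lemma}\label{lemma:Halphen}
For every even $m\geqslant 2$ there is a standard conic bundle
$V_m\to\Sigma_m$ of type $(0,0,0,-4)$ over a rational surface whose discriminant
curve is a smooth elliptic curve in $|-mK_{\Sigma_m}|$.
\end{lemma}

\begin{proof}
\emph{The base.} Let $C\subset\PP^1\times\PP^1$ be a smooth curve of bidegree
$(2,2)$; we use the same letter for its strict transforms. Let $p_1,p_2\in C$ be
two ramification points of the first projection. Blow up each $p_i$, and then
the point of $C$ over it. The two fibers tangent to $C$ become
$B_1+B_2+2G_1$ and $B_3+B_4+2G_2$. Here the $B_j$ are disjoint smooth rational
$(-2)$-curves that do not meet $C$, and $G_i$ meets $C$ transversally at $p_i$.
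Let $F$ be the class of a fiber, and put $B=\sum B_j$ and $N=F-G_1-G_2$. Then
$B\sim 2N$, and $\nu=N|_C\sim p_1-p_2$ has order $2$ in $\Pic C$.

Choose $\tau\in\Pic^0C$ of order $m$ with $\frac m2\tau\neq\nu$, so that $\nu$
is not a multiple of $\tau$. At this stage $C^2=4$. Hence we can blow up four
distinct points of $C$ so that $\OO_C(C)\cong\tau$ on the resulting surface
$\Sigma=\Sigma_m$. Keeping the notation $B$ and $N$ for the pullbacks, we have
\begin{equation}\label{numbers}
K_\Sigma\sim -C,\qquad C^2=C\cdot N=0,\qquad N^2=-2,\qquad N\cdot B_j=-1.
\end{equation}

The restriction sequences for $C$ show that $h^0(jC)=1$ and $h^1(jC)=0$ for
$0\leqslant j<m$, and then that $|mC|$ is a base point free pencil. Its members
are connected, because no smaller multiple of $C$ moves. So a general
$\Delta\in|mC|$ is a smooth elliptic curve disjoint from $B$.

The restriction of $\OO_\Sigma(N)$ to the scheme $mC$ has a filtration whose
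quotients are the nontrivial degree zero line bundles $\nu-j\tau$ on $C$, so it
has no nonzero sections. By semicontinuity, $N|_\Delta$ is nontrivial for a
general~$\Delta$.

\smallskip
\emph{The conic bundle.} Put $L=\frac m2C$, and let $s\in H^0(2L)$ and
$t\in H^0(2N)$ be equations of $\Delta$ and $B$. Let $P\to\Sigma$ be the bundle
of lines in $\OO\oplus\OO(-L)\oplus\OO(-N)$, and let $h$ be the class of
$\OO_P(1)$. The fiber coordinates $x$, $y$, $z$ are sections of $h$, $h-L$,
$h-N$. Consider the divisor $Y\in|2h|$ given by
$$
x^2=sy^2+tz^2.
$$
It is a conic bundle with discriminant curve $\Delta+B$, and it is smooth
because this curve is smooth.

The preimage of $\Delta$ is irreducible, since the double cover of $\Delta$
given by $\sqrt t$ corresponds to the nontrivial class $N|_\Delta$. On $B_j$ the
bundle $L$ is trivial and $s$ is a nonzero constant. So the preimage of $B_j$ is
a union of two $\PP^1$-bundles $D_j$ and $D_j'$ meeting along the curve
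$Z_j=\{x=y=0\}$. Both are isomorphic to the bundle of lines in
$\OO\oplus\OO(1)$ on $B_j$, and $Z_j$ is the $(-1)$-section in each of them.

The divisor $-K_Y+\sum D_j$ is nef over $\Sigma$, and among the curves in the
fibers it has degree zero only on the rulings of the $D_j$. On a ruling of
$D_j$ both $K_Y$ and $D_j$ have degree $-1$. Hence the four surfaces $D_j$ can
be blown down over $\Sigma$ to curves $\bar Z_j$ in a smooth projective
threefold $V_m$. The morphism $V_m\to\Sigma$ is a conic bundle with discriminant
curve $\Delta$. It is standard, since the preimage of every irreducible curve
is irreducible.

\smallskip
\emph{The type.} By~\eqref{numbers} we have $b=d=a=0$. By adjunction
$-K_Y=h-Q$, where $Q=L+N-C$. The relation $h(h-L)(h-N)=0$ on $P$ gives
$$
h^4=(L+N)^2-L\cdot N=-2,\qquad h^3Q=(L+N)\cdot Q=-2,
$$
and $h^2Q^2=-2$. Therefore
$$
(-K_Y)^3=2h(h-Q)^3=2(-2+6-6)=-4.
$$
The curve $\bar Z_j$ has self-intersection $-1$ in the preimage of $B_j$, which
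is isomorphic to $D_j'$, and $B_j^2=-2$. So its normal bundle has degree $-3$,
and $K_{V_m}\cdot\bar Z_j=1$. By~\eqref{blowup} we conclude that
$(-K_{V_m})^3=(-K_Y)^3=-4$.
\end{proof}

Let $m\geqslant 6$ be even. Apply $(A)$ and then $(B_1)$ to $V_m$, at two
distinct points of $\Sigma_m$. We obtain a standard conic bundle
$\pi\colon X_m\to S_m$ of type $(0,-1,-1,-16)$.

A general divisor of bidegree $(1,2)$ in $\PP^2\times\PP^2$ is a standard conic
bundle over the first factor. Its discriminant curve is a cubic, and its type
is $(0,9,0,30)$. It is rational, since its generic fiber over the second factor
is a line. Applying $(A)$ ten times and $(B_0)$ once, we obtain a rational
standard conic bundle $R$, again of type $(0,-1,-1,-16)$.

For this type the base has Picard number $12$, and the matrix~\eqref{gram} is
negative definite and unimodular. So all these conic bundles are negative, and
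$X_m$ is Chern diffeomorphic to $R$ by
Theorem~\ref{theorem:comparison}\eqref{comp1}. They have $b_2=13$, no odd
cohomology and $h^{2,0}=0$. Thus all their cohomology is of type $(p,p)$, and
the Hodge structures are preserved as well. This proves~\eqref{unb1}.

\smallskip
For a standard conic bundle whose discriminant curve $\Delta$ is a smooth
elliptic curve, put
$$
\lambda=\inf\big(\{1\}\cup
\{c\in[0,1]\mid K+c\Delta\text{ is pseudoeffective}\}\big).
$$
This number is invariant under fiberwise birational maps between such conic
bundles. Indeed, the induced map of the bases cannot contract the nonrational
curve $\Delta$. It preserves the Brauer class of the generic fiber, so it takes
$\Delta$ to the other discriminant curve. It is then enough to note that for
the blow-up $\sigma\colon S'\to S$ of a point $p$, with exceptional curve $e$,
$$
K_{S'}+c\Delta'=\sigma^*(K+c\Delta)+(1-c\operatorname{mult}_p\Delta)\,e,
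$$
and the last coefficient is nonnegative. For $V_m$ and $X_m$ we have
$\lambda=1/m$. Since $4K_{\Sigma_m}+\Delta\sim(m-4)C$ is effective,
assertion~\eqref{unb2} follows from (F5).

\smallskip
Suppose that \eqref{unb3} fails for a family $f\colon\mathcal X\to T$, and for
infinitely many $m$ pick a point $t_m\in T$ with fiber $X_m$. Passing to a
locally closed subvariety, we may assume that $T$ is smooth and irreducible of
positive dimension, and that the points $t_m$ are Zariski dense in it. Fix one
of them, $t=t_m$, and a very ample line bundle $A$ on $S_m$ with
$H^1(S_m,A^n)=0$ for all $n\geqslant 0$.

We freely replace $T$ by connected \'etale neighborhoods of $t$. Since
$H^2(X_m,\OO)=0$, the bundle $\pi^*A$ extends to a line bundle $\mathcal A$ on
$\mathcal X$. Since $H^1(X_m,\pi^*A^n)=0$, the sheaves $f_*\mathcal A^n$ are
free at $t$ with fibers $H^0(S_m,A^n)$. So we may assume that $\mathcal A$ is
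relatively generated, and the morphism
$$
\mathcal X\to\mathcal S=\operatorname{Proj}_T
\bigoplus_{n\geqslant 0}f_*\mathcal A^n
$$
restricts to $\pi$ over $t$. After shrinking $T$, the morphism
$\mathcal S\to T$ is smooth, and $\mathcal X\to\mathcal S$ is a family of conic
bundles with smooth elliptic discriminant curves. They are standard, because
the second Betti numbers are constant.

The two exceptional $(-1)$-curves of $S_m\to\Sigma_m$ deform to the fibers
$\mathcal S_u$, $u\in T$. After contracting them, the discriminant curve is
still smooth and numerically equivalent to $-m$ times the canonical class.
Hence $\lambda=1/m$ for every $u\in T$. But the image of $T$ in the original
base is open, so it contains a point $t_{m'}$ with $m'\neq m$. By (F5) the conic
bundle over this point is fiberwise birational to $V_{m'}$, so it has
$\lambda=1/m'$. This contradiction proves~\eqref{unb3}.\qed

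\subsection{Del Pezzo fibrations of degree $4$ with $\chi=-4$}\label{small}

We finish with a case in which no birational modification is needed. As
in~\cite{Alexeev}, a del Pezzo fibration over $\PP^1$ is called standard if its
total space is smooth of Picard number $2$ and its fibers are normal. The two
constructions below are classical; see~\cite{HT} and~\cite{TZ} for related
material.

\begin{lemma}\label{lemma:small}
There are two Chern diffeomorphic standard del Pezzo fibrations of degree $4$
over $\PP^1$ with $\chi=-4$, one of which is a rational Fano threefold, while
the other is nonrational.
\end{lemma}

\begin{proof}
Let $W_1$ be the blow-up of a smooth quadric threefold along the base curve of
a general pencil of quadric sections. This curve has degree $8$ and genus $5$.
Then $W_1$ is a rational Fano threefold and a standard del Pezzo fibration of
degree $4$, with $b_3=10$ and $(-K)^3=14$.

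Let $V\subset\PP^4$ be a smooth cubic with a plane section $\ell+C$, where
$\ell$ is a line and $C$ is a smooth conic meeting it at two points. Let
$Y\to V$ be the blow-up of $C$, with exceptional divisor $E$, and let $H$ be the
pullback of the hyperplane class. The base scheme of the pencil $|H-E|$ is the
strict transform $\tilde\ell$ of $\ell$, and $(H-E)\cdot\tilde\ell=-1$. So
$\tilde\ell$ has normal bundle $\OO(-1)^{\oplus 2}$, and every member of the
pencil is smooth along $\tilde\ell$ and contains it as a $(-1)$-curve.

The divisor $-K_Y=H+(H-E)$ is nef and has degree zero only on $\tilde\ell$. Its
cube is $14$ by~\eqref{blowup}. Hence the flop $W_2$ of $\tilde\ell$ is smooth
and projective. The pencil defines a morphism $W_2\to\PP^1$, whose fibers are
the members of $|H-E|$ with $\tilde\ell$ contracted. The general fiber is a del
Pezzo surface of degree $4$.

A hyperplane section of $V$ through $C$ has isolated singularities. Its strict
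transform can be singular along a fiber of $E\to C$ only over a triple point.
But then the section would be a cone over a smooth cubic curve, which contains
no smooth conic. Thus all fibers are normal, and $W_2$ is standard, with
$b_3=10$ and $(-K)^3=14$. It is nonrational by~\cite{CG}.

Both threefolds are simply connected and have torsion free homology. In both
cases $c_1$ and the class $F$ of a fiber form a basis of $H^2$, and
$$
F^2=0,\quad c_1^2F=4,\quad c_1^3=14,\quad c_2F=8,\quad c_1c_2=24.
$$
It remains to apply Theorem~\ref{theorem:Wall}.
\end{proof}

\begin{remark}
Thus Alexeev's criterion has no topological extension to the case $\chi=-4$. In
particular, the assertion of~\cite{Shramov} that all standard fibrations with
$\chi=-4$ are rational needs an exception. For the family called $X_2$ there,
the proof finds two nodes on the blow-up of a cubic threefold along a plane
section. This does not force the cubic to be singular: the blow-up of the
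smooth cubic $V$ along $\ell+C$ has two nodes.
\end{remark}

\end{document}
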